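\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cb}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{\bf Finite marginal deformations of Kazama--Suzuki cosets
with dressed parafermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
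\noindent
We consider the product of an arbitrary compact K\"ahler coset model $G/H$ with
$SL(2,\mathbb R)/U(1)$ or $SU(2)/U(1)$, at unrelated levels. We perturb it by
bilinears in the generally non-Abelian parafermions of the first factor, dressed
with primaries of the second. These non-factorizable perturbations are
integrated in closed form, to all orders in the couplings and to leading order
in $\al'$. There is one coupling for each $U(1)$ factor of $H$, and the
back-reaction on the second factor is given by one elementary function, the
integral of a product over the roots of $G/H$. The T-dual of NS5-branes on an
ellipse, found by Petropoulos and Sfetsos, is the case $G=SU(2)$ with equal
levels. We show that the perturbing operators have weights $(1,1)$ at finite
level and that $(2,2)$ supersymmetry survives at finite coupling. We also
construct chiral parafermions at every point of these families. They carry a
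non-Abelian Wilson line, which no choice of Abelian phases can replace.
\end{abstract}

\tableofcontents

\section{Introduction}

Marginal perturbations by products of a holomorphic and an antiholomorphic
current are well understood. There is a criterion for their integrability
\cite{CS}, and the finite deformation follows from an $O(d,d)$ transformation
\cite{HS}. Coset models generally lack the required currents. Their marginal
operators do not factorize, and no comparable method gives the background at
finite coupling.

Petropoulos and Sfetsos \cite{PS} found an example where this background can
nevertheless be written down. NS5-branes on a circle are T-dual to an orbifold
of $SU(2)/U(1)\times SL(2,\mathbb R)/U(1)$ with equal levels \cite{Sf98}. They
constructed the solution for branes on an ellipse and showed that a small
eccentricity corresponds to a bilinear in the compact parafermions, dressed with
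a non-compact primary. They left open the question of which non-factorizable
operators can be integrated. They also proposed parafermions for finite
eccentricity, but found that these could not be made chiral.

The first-order analysis was later extended to general planar deformations of
the circle, with the worldsheet fermions included \cite{FPPS}, and finite
changes of the brane profile were discussed in \cite{MMT}. There the finite
deformation is controlled by a harmonic function on $\mathbb R^4$, which is
available only for $SU(2)$ and equal levels. Non-Abelian parafermions dressed
with a linear dilaton appear in \cite{PS2}, where the integrated perturbation is
again a known coset, $SO(d,1)/SO(d)$. Undressed parafermion bilinears generate
the non-conformal $\la$-models \cite{Sf13,HMS}. Their couplings can be made to
depend on an extra coordinate in order to restore conformal invariance. This was
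done with a null coordinate in \cite{HLT}, and with a spacelike or timelike one
by Aliaj, Sfetsos and Siampos \cite{ASS}, whose work is the closest to ours in
method. Already for $SU(2)/U(1)$ their approach leads to non-linear differential
equations, which were studied asymptotically and numerically.

The purpose of this paper is to integrate the perturbation of \cite{PS} for
\emph{every} compact K\"ahler coset $G/H$ \cite{KS} and for \emph{arbitrary}
levels. We give each root of $G/H$ a complex coupling $\la_\al$, subject to
$\la_{\al+\beta}=\la_\al\la_\beta$, and let the couplings depend holomorphically
on the coordinate of the two-dimensional coset. The first property makes the
beta function of the couplings linear. The second removes the non-linearity from
their kinetic term. The field equations then reduce to one quadrature. We obtain
multi-parameter families in every even dimension from four on. They include
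deformations of compact rational theories, for which no brane construction is
available. To our knowledge the ellipse is the only deformed member that was
known.

The solution is stated and derived in Sec.~\ref{sec:sol}. For the curvature
computation we use the formulation of \v Severa and Valach \cite{SV}, together
with the generalized frame that underlies Pauli reductions on group manifolds
\cite{BPS}. In Sec.~\ref{sec:marg} we identify the marginal operators.
Sec.~\ref{sec:gen} deals with supersymmetry and parafermions at finite coupling.

\section{Supergravity solutions for the deformed cosets}\label{sec:sol}

\subsection{The ansatz and the result}

Let $G$ be compact, connected and semisimple. Let $H$ be the centralizer of a
torus, containing no simple factor of $G$, and write $\fg=\fh\oplus\fm$. We set
$\al'=1$ and absorb the levels into a positive invariant product
$\ip{\cdot}{\cdot}$, so that the long roots of a simple factor at level $N$ have
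squared length $4/N$. The root vectors obey
\begin{equation}
\bar E_\al=E_{-\al}\ ,\quad \ip{E_\al}{E_{-\al}}=1\ ,\quad
[Z,E_\al]=i\ip{\al}{Z}E_\al\ ,\quad [E_\al,E_{-\al}]=i\al\ ,
\end{equation}
for $Z$ in the Cartan subalgebra. We choose the simple roots so that a subset of
them generates the roots of $\fh$, and call the others $\al_1,\dots,\al_b$. Thus
$b$ is the dimension of the center of $H$. We denote by $\Delta$ the roots of
$\fm$ and by $\Delta_+$ the $n=\frac12\dim\fm$ positive ones. The vector
\begin{equation}
\rho=\frac12\sum_{\al\in\Delta_+}\al
\end{equation}
is orthogonal to the roots of $\fh$.

Let $\Sigma$ be a Riemannian manifold carrying a nowhere vanishing real function
$F$ and complex functions $\la_1,\dots,\la_b$ with $|\la_a|<1$. If
$\al\in\Delta_+$ contains the simple root $\al_a$ with multiplicity $n_a(\al)$,
we define
\begin{equation}\label{mult}
\la_\al=\prod_{a=1}^b\la_a^{\,n_a(\al)}\ ,\qquad \la_{-\al}=\bar\la_\al\ ,\qquad
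P=\prod_{\al\in\Delta_+}\left(1-|\la_\al|^2\right) .
\end{equation}
Let $\la$ be the real operator on $\fg$ that is the identity on $\fh$ and
multiplies $E_\al$ by $\la_\al$ for $\al\in\Delta$. It commutes with $\Ad H$.
With $L=g^{-1}\dd g$ and $D=\Ad_{g^{-1}}$, our Lagrangian is that of the
$\la$-model \cite{Sf13} with this field-dependent coupling matrix,\footnote{Powers
of a constant $\la$ assigned according to a grading are familiar from the
supercoset version of the model \cite{HMS2}.}
\begin{equation}\label{lag}
\cL=\Big\langle\frac{1+D\la}{1-D\la}\,L_+\,,\,L_-\Big\rangle
+\cL_{\rm WZ}+\cL_\Sigma\ .
\end{equation}
Here $\cL_\Sigma$ is the sigma model of $\Sigma$. The Wess--Zumino three-form is
$\cH_0(S,T,T')=-\ip{[S,T]}{T'}$ on left-invariant vectors. In terms of the
$\fg$-valued one-form $X=(1-D\la)^{-1}L$, the metric $\cG$ and the three-form
are
\begin{equation}\label{back}
\dd s^2=|X|^2-|\la X|^2+\dd s_\Sigma^2\ ,\qquad
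\cH=\cH_0+\dd B\ ,\qquad B=\langle D\la X\wedge X\rangle\ .
\end{equation}
For the dilaton we take
\begin{equation}\label{dil}
\ee^{-2\Phi}=\frac{|F|}{P}\,\det(1-D\la)\ .
\end{equation}

If $S=D\la S$, then $|S|=|\la S|$, so that $S\in\fh$ and $DS=S$. The fields are
therefore regular on the set $G_0\subset G$ where conjugation by $H$ has finite
stabilizers. This set is independent of the couplings, and it is not empty. To
see this, take $g=\exp(tS)$ with small $t\ne0$, where $S$ is a regular Cartan
element plus $\sum_{\al\in\Delta}E_\al$. An element of $\fh$ commuting with $S$
lies in the Cartan subalgebra and is annihilated by all of $\Delta$, hence
vanishes. We show below that the fields descend to
$M=(G_0/\Ad H)\times\Sigma$, which is the target space. All our computations are
local on $M$.

Our main result is the following. \emph{Let $k\neq0$ be real and let
$\ep_1,\dots,\ep_b$ be complex numbers with $|\ep_a|\le1$. Let $\Sigma$ be the
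universal cover of the region $|z|>1$ if $k>0$, or of $0<|z|<1$ if $k<0$. Set
$s=|z|^2$, $\ep_\al=\prod_a\ep_a^{n_a(\al)}$ and, for $\al\in\Delta_+$,}
\begin{equation}\label{sol}
\boxed{\;
\begin{gathered}
\la_\al=\ep_\al\,z^{-p_\al}\ ,\qquad p_\al=k\ip{\al}{\rho}\ ,\qquad
\dd s_\Sigma^2=U\,\dd z\,\dd\bar z\ ,\qquad U=k\,\frac{P(s)}{F(s)}\ ,\\
P(s)=\prod_{\al\in\Delta_+}\left(1-|\ep_\al|^2s^{-p_\al}\right) ,\qquad
F(s)=\int_1^sP(s')\,\dd s'\ .
\end{gathered}\;}
\end{equation}
\emph{Then the fields \eqref{back} and \eqref{dil} obey}
\begin{equation}\label{eom}
R_{\mu\nu}-\tfrac14\cH_{\mu\sigma\tau}\cH_\nu{}^{\sigma\tau}
+2\nabla_\mu\partial_\nu\Phi=0\ ,\qquad
\nabla^\mu\left(\ee^{-2\Phi}\cH_{\mu\nu\sigma}\right)=0\ ,
\end{equation}
\emph{with a central charge that does not depend on the $\ep_a$.}

We will see that $\ip{\al}{\rho}>0$, so that indeed $|\la_\al|<1$ on $\Sigma$.
The function $F$ is a finite sum of powers of $s$, with possibly a logarithm.
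When all $\ep_a$ vanish, the first two terms of \eqref{lag} are the gauged WZW
model on $G/H$ and $U=k/(s-1)$. The second factor is then
$SL(2,\mathbb R)_k/U(1)$ for $k>0$ and $SU(2)_{|k|}/U(1)$ for $k<0$.

\subsection{The field equations in terms of brackets}

Gauge fixing makes \eqref{back} unwieldy, so we first express \eqref{eom} on
$\widehat M=G_0\times\Sigma$. The method is that of \cite{SV}, and we spell out
the steps that we need.

Let $\nabla^\pm_vu=\nabla_vu\pm\frac12\cG^{-1}\cH(v,u,\cdot)$. Equations
\eqref{eom} are the symmetric and antisymmetric parts of $\cB=0$, where
$\cB(v,u)=\Tr\big(e\mapsto R^+(e,v)u\big)+2(\nabla^+_v\dd\Phi)(u)$. Since
$[e,v]=\nabla^-_ev-\nabla^+_ve$, the curvature is
\[
R^+(e,v)u=\nabla^+_e\nabla^+_vu-\big(\nabla^+_v(\nabla^+u)\big)(e)
-\nabla^+_{\nabla^-_ev}u\ .
\]
Taking the trace, with $\dv$ the divergence for the measure
$\ee^{-2\Phi}\sqrt{\cG}$, we obtain
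\begin{equation}\label{B1}
\cB(v,u)=\dv(\nabla^+_vu)-v(\dv u)-\Tr\big(e\mapsto\nabla^+_{\nabla^-_ev}u\big)\ .
\end{equation}
Sums of a vector and a one-form have the pairing and the bracket
\begin{equation}
\begin{aligned}
\eta(u+\varphi,u'+\varphi')&=\tfrac12\big(\varphi(u')+\varphi'(u)\big)\ ,\\
\cb{u+\varphi}{u'+\varphi'}&=[u,u']+\pounds_u\varphi'-\iota_{u'}\dd\varphi
+\cH(u,u',\cdot)\ .
\end{aligned}
\end{equation}
Write $u^\pm=u\pm\cG(u,\cdot)$, and use subscripts $\pm$ for the projections on
sections of these two types. The Koszul formula gives \cite{Hi}
\begin{equation}\label{hit}
\cb{v^-}{u^+}_+=(\nabla^+_vu)^+\ ,\qquad \cb{e^+}{v^-}_-=(\nabla^-_ev)^-\ .
\end{equation}

We now work on $\widehat M$, with the bracket twisted by $\cH_0$. To
$(S,T)\in\fd=\fg\oplus\fg$ we associate the section with vector part
$\delta g=gS-Tg$ and one-form part $\ip{S+DT}{L}$. By the Maurer--Cartan
equation these sections close into the Lie algebra $\fd$, and their pairing is
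$\ip{S}{S'}-\ip{T}{T'}$ \cite{BPS,SV}. The section $(S,\la S)$ has vector part
$L=(1-D\la)S$ and one-form part $\ip{(1+D\la)S}{L}$. Comparing with \eqref{lag},
we see that the $(S,\la S)$ and the $\xi^+$, for $\xi$ tangent to $\Sigma$, span
the graph of $\cG+B$. Its orthogonal complement is the graph of $-\cG+B$, and is
spanned by the $(\la^{\rm T}T,T)$ and the $\xi^-$. The two graphs meet in the
sections $s_Z=(Z,Z)$ with $Z\in\fh$. As complements to these we take
\begin{equation}
\begin{aligned}
V_+&=\mathrm{span}\{u_\al,\ \xi^+\}\ ,& u_\al&=(E_\al,\la_\al E_\al)\ ,\\
V_-&=\mathrm{span}\{v_\al,\ \xi^-\}\ ,& v_\al&=(\bar\la_\al E_\al,E_\al)\ ,
\qquad \al\in\Delta\ .
\end{aligned}
\end{equation}

Subtracting $B(u,\cdot)$ from each section $u+\varphi$ changes the twist to
$\cH$. It turns the two graphs into those of $\pm\cG$, and $s_Z$ into the vector
field $K_Z$ that generates conjugation. In particular $\cG(K_Z,\cdot)=0$. Since
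$\la$ commutes with $\ad Z$, the bracket with $s_Z$ preserves the graph of
$\cG$. This says that $\pounds_{K_Z}\cG+\iota_{K_Z}\cH=0$, and the symmetric and
antisymmetric parts vanish separately. Hence $\cG$ and $\cH$ descend to $M$. The
$H$-invariant sections of $V_\pm$ are then the lifts of the sections $u^\pm$ on
$M$, and their brackets project to the brackets on $M$.

Next, $X(K_Z)=Z$. The Haar measure $\dd g$ therefore descends to $\det(1-D\la)$
times the product of the $\fm$-components of $X$. The Riemannian volume of
$G_0/\Ad H$ is $P$ times the same product. With the dilaton \eqref{dil}, the
measure $\ee^{-2\Phi}\sqrt\cG$ is thus the quotient of
$|F|\,{\rm vol}_\Sigma\,\dd g$. We use the latter to define the divergence of a
section on $\widehat M$ through its vector part.

Let $\perp$ denote the projection on
$V_+^\perp=V_-\oplus(\fh\oplus\fh)$. We claim that
\begin{equation}\label{B2}
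\cB(v,u)=\dv\cb{v}{u}_+-v(\dv u)
-\Tr_{V_+}\Big(e\mapsto\cb{\cb{e}{v}_\perp}{u}_+\Big)\ ,
\qquad u\in V_+\ ,\ v\in V_-\ .
\end{equation}
For invariant sections, $\eta(\cb{e}{v},s_Z)=\eta(v,\cb{s_Z}{e})=0$. So
$\cb{e}{v}_\perp$ differs from its $V_-$ part only by terms $fs_Z$. These drop
out, because $\cb{fs_Z}{u}=-u(f)s_Z$ has no $V_+$ part. Thus \eqref{B2} follows
from \eqref{B1} and \eqref{hit}. Moreover, the right side of \eqref{B2} is
bilinear over functions for any subbundle $V_+$ on which $\eta$ is
non-degenerate \cite[Sec.~3]{SV}. We may therefore evaluate it on $u_\al$ and
$v_\al$, although they are not invariant.

\subsection{Reduction to the base}

For $\fd$-valued functions $Q,Q'$ on $\Sigma$ we have
\begin{equation}\label{rules}
\begin{gathered}
\cb{Q}{Q'}=[Q,Q']_\fd+2\eta(\dd Q,Q')\ ,\qquad
\cb{\xi^\pm}{Q}=-\cb{Q}{\xi^\pm}=\xi(Q)\ ,\\
\dv Q=0\ ,\qquad \dv\xi^\pm=F^{-1}\nabla_i(F\xi^i)\ ,\qquad
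2\,\dd f=(\nabla f)^+-(\nabla f)^-\ .
\end{gathered}
\end{equation}
In this subsection and the next, $\nabla$ and the indices $i,j$ refer to
$\Sigma$. All projections follow from
\begin{equation}\label{proj}
(cE_\gamma,c'E_\gamma)=\frac{(c-\bar\la_\gamma c')\,u_\gamma
+(c'-\la_\gamma c)\,v_\gamma}{\nu_\gamma^2}\ ,\qquad
\nu_\gamma=\sqrt{1-|\la_\gamma|^2}\ ,\qquad \gamma\in\Delta\ .
\end{equation}
These operations respect the grading by the root lattice, in which $\xi^\pm$
have degree zero. The only components of $\cB$ that can be non-zero are
therefore $\cB(v_{-\al},u_\al)$ and those along $\Sigma$. By complex conjugation
it suffices to take $\al\in\Delta_+$.

We begin with $\cB(v_{-\al},u_\al)$. From \eqref{rules},
\begin{equation}\label{vu}
\cb{v_{-\al}}{u_\al}_+=(\nabla\la_\al)^+\ .
\end{equation}
The first term of \eqref{B2} is thus $F^{-1}\nabla^i(F\partial_i\la_\al)$, and
the second vanishes. The trace receives two contributions with derivatives. For
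$e=\xi^+$ we have
$\cb{e}{v_{-\al}}_\perp=-\bar\la_\al\,\xi(\la_\al)\,v_{-\al}/\nu_\al^2$, to
which we apply \eqref{vu}. For $e=u_\al$ the inner bracket contains
$-2\,\dd\la_\al$. Its $\perp$ part is $(\nabla\la_\al)^-$, whose bracket with
$u_\al$ is $(\nabla\la_\al\cdot\nabla\la_\al)(0,E_\al)$. Each of the two
contributes $-\bar\la_\al\nabla\la_\al\cdot\nabla\la_\al/\nu_\al^2$ to the
trace.

The rest of the trace is algebraic, and we call it $\mathcal T_\al$. Take
$e=u_\beta$ and set $\gamma=\beta-\al$ and $C_\beta=|[E_\beta,E_{-\al}]|^2$.
Then
\[
[u_\beta,v_{-\al}]_\fd=\big(\la_\al[E_\beta,E_{-\al}]\,,\,
\la_\beta[E_\beta,E_{-\al}]\big)\ ,\qquad
\ip{[[E_\beta,E_{-\al}],E_\al]}{E_{-\beta}}=-C_\beta\ .
\]
If $\gamma$ is zero or a root of $\fh$, then $\beta\in\Delta_+$ and
$\la_\beta=\la_\al$, and the contribution is $-\la_\al C_\beta$. If
$\gamma\in\Delta$, two applications of \eqref{proj} give the contribution
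\begin{equation}\label{term}
-\,C_\beta\ \frac{\la_\beta-\la_\gamma\la_\al}{\nu_\gamma^2}\
\frac{\bar\la_\gamma-\bar\la_\beta\la_\al}{\nu_\beta^2}\ .
\end{equation}
Here the multiplicative form \eqref{mult} of the couplings enters, in three
cases.
\begin{itemize}
\item If $\gamma>0$, then $\la_\beta=\la_\gamma\la_\al$ and the first fraction
vanishes.
\item If $\gamma<0$ and $\beta<0$, then $\bar\la_\gamma=\bar\la_\beta\la_\al$
and the second fraction vanishes.
\item If $\gamma<0$ and $\beta>0$, then $\la_\al=\la_\beta\bar\la_\gamma$. The
fractions equal $\la_\beta$ and $\bar\la_\gamma$, and \eqref{term} is
$-\la_\al C_\beta$.
\end{itemize}
Hence $\mathcal T_\al=-\la_\al\sum'C_\beta$, where the sum is over those
$\beta\in\Delta_+$ for which $\beta-\al\notin\Delta_+$. To evaluate it, we take
the trace of $-\ad[E_\al,E_{-\al}]$ on the span of the $E_\beta$ with
$\beta\in\Delta_+$. The Jacobi identity gives
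\begin{equation}
2\ip{\al}{\rho}=\sum_{\beta\in\Delta_+}|[E_{-\al},E_\beta]|^2
-\sum_{\gamma\in\Delta_+}|[E_\al,E_\gamma]|^2={\sum}'\,C_\beta\ ,
\end{equation}
where we used $|[E_\al,E_\gamma]|^2=C_{\al+\gamma}$ whenever $\al+\gamma$ is a
root. The term $\beta=\al$ shows that $\ip{\al}{\rho}>0$. We conclude that
$\mathcal T_\al=-2\ip{\al}{\rho}\la_\al$, with no non-linear terms. For
symmetric spaces this is the known linear flow of the $\la$-model \cite{AH}.
The equation $\cB(v_{-\al},u_\al)=0$ now reads
\begin{equation}\label{red1}
\frac1F\nabla^i(F\partial_i\la_\al)
+\frac{2\bar\la_\al}{1-|\la_\al|^2}\,\nabla\la_\al\cdot\nabla\la_\al
+2\ip{\al}{\rho}\,\la_\al=0\ .
\end{equation}

We turn to $\cB(\partial_i^-,\partial_j^+)$. By \eqref{B1} applied to $\Sigma$,
the first two terms of \eqref{B2} and the trace over the $\xi^+$ add up to
$R_{ij}-\nabla_i\partial_j\ln|F|$. For $e=u_\beta$ we have
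\[
\cb{u_\beta}{\partial_i^-}_\perp=-\frac{\partial_i\la_\beta}{\nu_\beta^2}\,v_\beta\ ,
\qquad
\cb{v_\beta}{\partial_j^+}_+=-\frac{\partial_j\bar\la_\beta}{\nu_\beta^2}\,u_\beta\ .
\]
The remaining equation is therefore
\begin{equation}\label{red2}
R_{ij}-\nabla_i\partial_j\ln|F|=\sum_{\al\in\Delta_+}
\frac{\partial_i\la_\al\,\partial_j\bar\la_\al+\partial_j\la_\al\,\partial_i\bar\la_\al}
{(1-|\la_\al|^2)^2}\ .
\end{equation}
For any $\Sigma$, equations \eqref{red1} and \eqref{red2} are equivalent to
\eqref{eom}. As a check, for $G=SU(2)$, real $\la$ and
$\dd s_\Sigma^2=N\dd t^2$ they become Eq.~(2.5) of \cite{ASS}.

\subsection{Integration for holomorphic couplings}

Let $\Sigma$ be a Riemann surface and the $\la_a$ holomorphic functions, not all
zero. Then $\nabla^2\la_\al$ and $\nabla\la_\al\cdot\nabla\la_\al$ vanish, and
wherever $\la_\al\ne0$ equation \eqref{red1} becomes
\begin{equation}\label{lin}
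\nabla\ln|F|\cdot\nabla\ln\la_\al=-2\ip{\al}{\rho}\ .
\end{equation}
Pick one non-zero coupling and put $\zeta=x+iy=-\ln\la_\al/(2\ip{\al}{\rho})$.
By \eqref{lin} this is a local coordinate, and we write
$\dd s^2_\Sigma=A\,|\dd\zeta|^2$. For this coupling \eqref{lin} says that
$(\partial_x+i\partial_y)\ln|F|=A$. For the others it then fixes
$\partial_\zeta\ln\la_\beta$. So \eqref{red1} is equivalent to
\begin{equation}
F=F(x)\ ,\qquad A=\frac{\dot F}{F}\ ,\qquad
\la_\beta=\ep_\beta\,\ee^{-2\ip{\beta}{\rho}\zeta}\ ,
\end{equation}
where the dot is $\partial_x$. The exponent is linear in $\beta$ and vanishes on
the roots of $\fh$, so this agrees with \eqref{mult}.

All three terms of \eqref{red2} are now proportional to $\delta_{ij}$. The Ricci
tensor is $-\frac12\partial_x^2\ln A\,\delta_{ij}$. The Hessian of $f=\ln|F|$ is
diagonal, with entries $\ddot f-\dot A\dot f/2A$ and $\dot A\dot f/2A$. Both
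equal $\frac12\ddot f$, because $A=\dot f$. Direct differentiation shows that
the right side is $-\frac12\partial_x^2\ln P\,\delta_{ij}$. Thus \eqref{red2} is
equivalent to
\begin{equation}
\partial_x^2\ln\frac{|\dot F|}{P}=0\ ,\qquad\hbox{that is,}\qquad
\dot F\propto\ee^{\kappa x}P
\end{equation}
for a real constant $\kappa$. For $\kappa\neq0$ we set $k=4/\kappa$ and
$z=\ee^{2\zeta/k}$. Up to a constant shift of the dilaton this gives
$\dd F/\dd s=P$ and $U=kP/F$. If $F$ has a zero, a rescaling of $z$ places it at
$s=1$, and we arrive at \eqref{sol}. The case where all $\ep_a$ vanish follows
by continuity. The derivation also shows that there are no other solutions with
non-zero holomorphic couplings, apart from the freedom of adding a constant to
$F$ and the limit $\kappa=0$.

It remains to consider the central charge. When \eqref{eom} holds, the
combination $R-\frac1{12}\cH^2+4\Box\Phi-4(\partial\Phi)^2$ on $M$ is locally
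constant \cite{CP}. For $\kappa>0$ we evaluate it at fixed $g$ and
$x\to\infty$. There $\la_a\to0$ and $A\to\kappa$, with all derivatives tending
to zero, so the constant has its undeformed value. The local expressions are
analytic in $\kappa$, and the same then holds for $\kappa\le0$. This completes
the derivation. With the worldsheet fermions included, the central charge is
that of the product of cosets \cite{KS},
\begin{equation}\label{cc}
c=3(n+1)-6\ip{\rho}{\rho}+\frac6k\ .
\end{equation}

The phases of the $\ep_a$ can be removed by multiplying $g$ by a central element
of $H$. The deformation itself is not a change of coordinates. Indeed, the
dilaton-weighted volume within a distance $t$ of the boundary $|z|=1$, per unit
of $\arg z$, is proportional to $|F|$. From $F(t)$ we recover
$\sqrt A=\partial_t\ln|F|$, then $x(t)$, and finally $P$, which is constant only
when all $\ep_a$ vanish.

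\subsection{Particular cases}

\subsubsection{Products of minimal models}

Take $G=SU(2)^n$ with levels $N_a$ and $H=U(1)^n$, so that $p_a=2k/N_a$. For one
factor, let $(w,q)$ be the first row of $g$. Then $w$ is the gauge-invariant
coordinate and $|q|^2=1-|w|^2$. With $E_{\pm\al}=\pm\sqrt{2/N}\,\sigma_\pm$, the
vector parts of our frame are
\begin{equation}\label{su2}
u_\al=-\sqrt{2/N}\;\bar q\,(\partial_{\bar w}-\la\partial_w)\ ,\qquad
v_{-\al}=\sqrt{2/N}\;q\,(\partial_{\bar w}-\la\partial_w)\ .
\end{equation}
The metric follows from $\cG(u_\al,u_\al)=0$ and
$\cG(u_\al,u_{-\al})=1-|\la|^2$. The Haar measure descends to $\dd^2w$, which
fixes the dilaton. We find
\begin{equation}\label{prod}
\begin{gathered}
\dd s^2=\sum_{a=1}^n\frac{N_a\,|\dd w_a+\la_a\dd\bar w_a|^2}
{(1-|\la_a|^2)(1-|w_a|^2)}+k\frac PF\,|\dd z|^2\ ,\\
\ee^{-2\Phi}=|F|\prod_{a=1}^n(1-|w_a|^2)\ ,\qquad \la_a=\ep_a\,z^{-2k/N_a}\ .
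\end{gathered}
\end{equation}
The two vectors \eqref{su2} are parallel. The two complex structures of
Sec.~\ref{sec:susy} therefore coincide, and $\cH=0$.

This family can be checked without the bracket formalism. The metric is
Hermitian in the coordinates $z$ and $\tilde w_a=w_a+\la_a\bar w_a$. Its
fundamental form,
\[
\frac k2\,\dd\ln|F|\wedge\dd\arg z
-\sum_a\frac{N_a}2\,\dd\ln(1-|w_a|^2)\wedge\dd\arg w_a\ ,
\]
is closed. The determinant of the Hermitian metric is proportional to
$\ee^{2\Phi}$, which gives the mixed components of \eqref{eom}. The pure
components require the Hamiltonian flow of $\Phi$ to be holomorphic. This flow
is $z\to\ee^{i\tau/k}z$, $w_a\to\ee^{-i\tau/N_a}w_a$. With the exponents in
\eqref{prod} it sends $\tilde w_a$ to $\ee^{-i\tau/N_a}\tilde w_a$, as required.

\subsubsection{NS5-branes on an ellipse}

Take $n=1$ and $k=N$ in \eqref{prod}, so that $p=2$ and
$F=(s-1)(1-\ep^2/s)$ for real $\ep$. With $R_{1,2}=(r^2+\ell_{1,2}^2)^{1/2}$ we
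substitute
\begin{equation}
\ep=\frac{\ell_1-\ell_2}{\ell_1+\ell_2}\ ,\qquad
z=\frac{R_1+R_2}{\ell_1+\ell_2}\,\ee^{i\omega}\ ,\qquad
w=\sin\theta\,\ee^{-i\varphi}\ .
\end{equation}
Then $F=4r^2/(\ell_1+\ell_2)^2$, $sP/F=R_1R_2/r^2$ and
$\la=\ee^{-2i\omega}(R_1-R_2)/(R_1+R_2)$. In terms of
$e_1+ie_2=\ee^{i(\omega-\varphi)}(\dd\theta-i\tan\theta\,\dd\varphi)$ we obtain
\begin{equation}
\frac{\dd s^2}N=\frac{\dd r^2}{R_1R_2}+\frac{R_1R_2}{r^2}\,\dd\omega^2
+\frac{R_1}{R_2}\,e_1^2+\frac{R_2}{R_1}\,e_2^2\ ,\qquad
\ee^{-2\Phi}\propto r^2\cos^2\theta\ .
\end{equation}
This is the T-dual background of \cite{PS} for an ellipse with semi-axes
$\ell_1$ and $\ell_2$. The circle is $\ep=0$ and the bar is $|\ep|=1$.

\subsubsection{The critical level}

For $k=1/\ip{\rho}{\rho}$ the central charge \eqref{cc} has its flat-space
value. If $n\le3$, the product $\mathbb R^{1,7-2n}\times M$ then solves
ten-dimensional supergravity. For example, $SU(3)/U(2)$ has $k=N/3$ and $p=1$,
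and
\begin{equation}
F=s-1-2|\ep|^2\ln s+|\ep|^4\left(1-\frac1s\right) .
\end{equation}
The non-symmetric coset $SU(3)/U(1)^2$ has $k=N/4$ and two couplings, with
\begin{equation}
P=\left(1-\frac{|\ep_1|^2}{\sqrt s}\right)\left(1-\frac{|\ep_2|^2}{\sqrt s}\right)
\left(1-\frac{|\ep_1\ep_2|^2}{s}\right) .
\end{equation}

At the critical level $\sum_{\al\in\Delta_+}p_\al=2$. If no $\ep_a$ vanishes and
we write $|\la_\al|=\ee^{-x_\al}$, this gives
\begin{equation}
\dot F\propto\prod_{\al\in\Delta_+}\sinh x_\al\ ,
\end{equation}
with each $x_\al$ linear in $x$. For small $x_\al$ the product becomes the
polynomial that governs the Ricci-flat metrics on the canonical bundle of the
flag manifold $G/H$ \cite{AB}. For $SU(2)$ that metric is the Eguchi--Hanson
one, which also appears in a limit of the ellipse \cite{PS}.

\section{The departure from the coset point}\label{sec:marg}

We now identify the operators that the solution \eqref{sol} integrates.

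\subsection{Expansion around the product of cosets}

Define
\begin{equation}
X_+=(1-D\la)^{-1}g^{-1}\partial_+g\ ,\qquad
Y_-=(1-D^{\rm T}\la^{\rm T})^{-1}\partial_-g\,g^{-1}\ ,
\end{equation}
and let $X_+^\al$ and $Y_-^\al$ be their coefficients along $E_\al$. The
operator in \eqref{lag} equals $2(1-D\la)^{-1}-1$. A change of the $\ep_a$ at
any point of the family therefore gives
\begin{equation}\label{var}
\delta\cL=\Big(2\sum_{\al\in\Delta_+}\delta\ep_\al\,z^{-p_\al}X_+^\al Y_-^{-\al}
+\frac12\,\delta U\,\partial_+z\,\partial_-\bar z\Big)+{\rm c.c.}
\end{equation}

At the coset point $\delta U$ is of second order. So is $\delta\ep_\al$, unless
$E_\al$ belongs to one of the irreducible $H$-modules $\fm_a$ with lowest weight
$\al_a$. Furthermore, the $\fm$-part of $X_+$ becomes
$g^{-1}\partial_+g+g^{-1}A_+g-A_+$, where $A_+$ is the $\fh$-part of $X_+$. This
is the covariant current of the gauged WZW model. Up to a Wilson line in $H$ it
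is the classical parafermion $\Psi$ of $G/H$ \cite{BCH}, and $Y_-$ gives
$\bar\Psi$ in the same way. The gauge field is flat on shell, so the Wilson
lines cancel in $H$-invariant bilinears. Thus, to first order,
\begin{equation}\label{op}
\delta\cL=2\sum_{a=1}^b\ep_a\,z^{-p_a}\sum_{E_\al\in\fm_a}\Psi^\al\,\bar\Psi^{-\al}
+{\rm c.c.}\ ,\qquad p_a=k\ip{\al_a}{\rho}\ .
\end{equation}
For the ellipse $p=2$ and $\ep\simeq(\ell_1^2-\ell_2^2)/4\ell_1^2$. With
$|z|=\cosh t$ the dressing is $\ee^{-2i\omega}/\cosh^2t$, and we recover the
operator of \cite{PS}.

\subsection{Conformal weights at finite level}

The exponents $p_a$ were fixed by the one-loop equations. In the supersymmetric
theory they make \eqref{op} marginal at finite level as well, provided $N$ and
$k$ are read as the supersymmetric levels. For $SU(2)$ with $k=N$ this was shown
in \cite{FPPS}.

Consider the states $\psi^\al_{-1/2}|0\rangle$ created by the coset fermions of
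$\fm_a$. They are primary under the $\fh$ currents of the Kazama--Suzuki
construction. Their weight is $\frac12$ minus the Sugawara weight of $\fm_a$,
and their R-charge is the fermion number minus the product of their
$\fh$-weight with $\rho$ \cite{KS,LVW}. Let $\rho_G$ and $\rho_H$ be the Weyl
vectors, so that $\rho=\rho_G-\rho_H$. A simple root obeys
$\ip{\al_a}{\al_a}=2\ip{\al_a}{\rho_G}$, and hence
\begin{equation}
h=\frac12-\frac14\ip{\al_a}{\al_a-2\rho_H}=\frac{1-\ip{\al_a}{\rho}}2\ ,\qquad
Q_{\rm R}=1-\ip{\al_a}{\rho}\ .
\end{equation}
These states thus define a chiral primary. The supercharge maps $\psi^\al$ to
the current $J^\al$ plus fermion bilinears, so the bosonic part of its top
component is the parafermion bilinear in \eqref{op}.

For $k>0$, the function $z^{-p}$ is the semiclassical form of the primary with
$m=\bar m=j+1=p/2$ \cite{FPPS}. This has
\begin{equation}
h=\frac{m^2-j(j+1)}k=\frac p{2k}\ ,\qquad Q_{\rm R}=\frac{2m}k=\frac pk\ .
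\end{equation}
For $k<0$ it represents the chiral primary of spin $|p|/2$ in the minimal model,
whose weight and charge are again $p/2k$ and $p/k$. With $p=p_a$ the product of
the two chiral primaries has $h=\frac12$ and $Q_{\rm R}=1$ on each side. Its top
component, which is the supersymmetric completion of \eqref{op}, has weights
exactly $(1,1)$.

Whether this operator belongs to the spectrum is a global question. When the
$p_a$ are integers, the fields \eqref{sol} are single valued in $z$. Otherwise a
cover or an orbifold of the product is needed. For $k>0$ the dressing is square
integrable at infinity when $p_a>1$. If $p_a\le1$, then $\ep_a$ is a parameter
of the background and not a normalizable modulus.

\section{The theory at finite coupling}\label{sec:gen}

\subsection{Extended supersymmetry}\label{sec:susy}

The $(1,1)$ extension of a sigma model has $(2,2)$ supersymmetry if the metric
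is Hermitian for two complex structures $J_\pm$ with $\nabla^\pm J_\pm=0$
\cite{GHR}. Equivalently, the eigenbundles $\ell_\pm\subset V_\pm\otimes\mathbb C$
of $J_\pm$ must each be closed under the bracket \cite{Gu}. We define $J_\pm$ by
\begin{equation}
\ell_+=\mathrm{span}\{u_\al,\ \partial_{\bar z}^+\}\ ,\qquad
\ell_-=\mathrm{span}\{v_{-\al},\ \partial_{\bar z}^-\}\ ,\qquad \al\in\Delta_+\ .
\end{equation}
These bundles are $H$-invariant and maximally isotropic in
$V_\pm\otimes\mathbb C$, so closure can be tested on the generators. For
$\al,\beta\in\Delta_+$,
\begin{equation}
\cb{u_\al}{u_\beta}=\big([E_\al,E_\beta]\,,\,\la_\al\la_\beta[E_\al,E_\beta]\big)\ ,
\qquad
\cb{\partial_{\bar z}^+}{u_\al}=\partial_{\bar z}\la_\al\,(0,E_\al)\ .
\end{equation}
The first is zero or a multiple of $u_{\al+\beta}$, by \eqref{mult}. The second
vanishes by holomorphy. Since $v_{-\al}=(\la_\al E_{-\al},E_{-\al})$, the same
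argument applies to $\ell_-$. All the backgrounds \eqref{sol} therefore have
$(2,2)$ supersymmetry.

\subsection{Chiral parafermions}

The components of $\partial_+x^\mu$ along $\ell_+$, in a unitary frame, are
\begin{equation}
\chi^0=\sqrt U\,\partial_+\bar z\ ,\qquad
\chi^\al=\sqrt2\,\nu_\al X_+^\al\quad(\al\in\Delta_+)\ ,\qquad
T_{++}=\chi^\dagger\chi\ .
\end{equation}
For the ellipse these are the non-compact and compact candidates of \cite{PS},
up to phases and normalization.

The equations of motion of \eqref{lag} state that $\partial_+x^\mu$ is parallel
for $\nabla^+$ along $\sigma^-$. Since $\nabla^+$ preserves $\ell_+$, they take
the form $\partial_-\chi+\Omega\chi=0$. To compute $\Omega$, note that
$\partial_-(g,z)$ is the vector part of the section
\[
-(\la^{\rm T}Y_-,Y_-)+(\partial_-z\,\partial_z+\partial_-\bar z\,\partial_{\bar z})^-\ .
\]
By \eqref{hit} we need the $V_+$ part of its bracket with $u_\al$ and with
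$\partial_{\bar z}^+$. Equations \eqref{rules}--\eqref{vu} give
\begin{equation}\label{Om}
\begin{aligned}
\Omega^\beta{}_\al&=-\frac{\bar\la_{\beta-\al}-\bar\la_\beta\la_\al}{\nu_\al\nu_\beta}\,
\ip{[Y_-,E_\al]}{E_{-\beta}}
+\delta^\beta_\al\,\frac{\la_\al\partial_-\bar\la_\al-\bar\la_\al\partial_-\la_\al}
{2\nu_\al^2}\ ,\\
\Omega^0{}_\al&=-\overline{\Omega^\al{}_0}
=-\sqrt{\frac2U}\ \frac{\partial_z\la_\al}{\nu_\al}\,Y_-^{-\al}\ ,\\
\Omega^0{}_0&=\tfrac12\left(\partial_-\bar z\,\partial_{\bar z}
-\partial_-z\,\partial_z\right)\ln U\ ,
\end{aligned}
\end{equation}
where $\la_\gamma=1$ if $\gamma$ is zero or a root of $\fh$. This matrix is
anti-Hermitian. Let $W\in U(n+1)$ be the Wilson line that solves
$\partial_-W=W\Omega$. Then
\begin{equation}
\Psi=W\chi\qquad\hbox{obeys}\qquad \partial_-\Psi=0\ ,\qquad
T_{++}=\Psi^\dagger\Psi\ ,
\end{equation}
for all values of the couplings. The antichiral fields are built from $\ell_-$
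in the same way. At the coset point $\Omega$ is block diagonal, and $\Psi$
reduces to the usual parafermions of the two factors. At a generic point the
perturbation \eqref{var} remains bilinear in the chiral and antichiral fields,
with a dressing that now includes the Wilson lines.

The matrix character of $W$ cannot be avoided. From \eqref{Om},
\begin{equation}
\partial_-|\chi^0|^2=4\,{\rm Re}\sum_{\al\in\Delta_+}
\partial_+\la_\al\;X_+^\al\,Y_-^{-\al}\ .
\end{equation}
The left side is unchanged if $\chi^0$ is multiplied by any phase, local or not.
On the right side $\partial_+z$, $X_+^\al$ and $Y_-^{-\al}$ are independent
initial data, so it vanishes identically only when all $\ep_a$ do. No phase can
therefore make $\chi^0$ chiral away from the coset point. This accounts for the
obstruction met in \cite{PS}: the deformation rotates the parafermions of the
two factors into each other, at a rate proportional to $\partial_z\la_\al$.

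\section{Conclusions}

We have integrated the dressed parafermion bilinears \eqref{op} for every
compact K\"ahler coset, multiplied by $SL(2,\mathbb R)/U(1)$ or $SU(2)/U(1)$ at
any level. The result is the closed-form background \eqref{sol}, which has one
parameter for each $U(1)$ factor of $H$. The integrability found in \cite{PS}
thus depends neither on a five-brane interpretation nor on $(4,4)$
supersymmetry. It follows from the multiplicativity and holomorphy of the
couplings, which also ensure $(2,2)$ supersymmetry. We have shown that the
perturbing operators are marginal at finite level, and we have constructed the
chiral parafermions along the whole deformation.

The backgrounds are exact in the couplings, but we have established their
conformal invariance only at leading order in $\al'$. With $(2,2)$ supersymmetry
higher-order corrections are expected, and we have not computed them. Like the
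undeformed cosets, the geometries are singular at the fixed points of the gauge
action and at $|z|=1$. It would be interesting to find the Poisson algebra of
the fields $\Psi$, and to solve \eqref{red1} and \eqref{red2} on bases of higher
dimension, where they hold unchanged.

\end{document}
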